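\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\slice}[1]{\mathcal{T}_{#1}}
\newcommand{\adj}{\operatorname{adj}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\usepackage[hidelinks]{hyperref}
\title[Spectral unions of intervals: a short proof]{A short proof that spectral unions of intervals with few rational relations tile the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
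We give a short proof of Bell's theorem that a spectral finite union of disjoint intervals tiles the real line if its lengths satisfy \(d\le4\) independent rational relations. The bound of five cosets for a spectrum modulo its least period is refined to \(d+1\). Shortest paths in the graph of endpoint classes collapse the union to one spectral set of integers with at most \(d+1\) runs. A determinant estimate shows that this set has at most eleven points, and a divisibility argument shows that no two of them are consecutive. Apart from textbook facts, only the periodicity of spectra is quoted.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Fuglede \cite{fuglede} conjectured that a set carries an orthogonal basis of exponentials exactly when it tiles by translations. Both implications fail from dimension two on (see \cite{zhang} and its references), while the line remains undecided. For finite unions of intervals, the implication from spectrality to tiling is due to \L{}aba for two intervals \cite{laba2001}, to Shi for three \cite{shi}, and to Bell for four \cite{bell4}. Bell \cite{bell5} then allowed any number of intervals, provided that their lengths \(\ell=(\ell_1,\dots,\ell_n)\) have few rational relations, as measured by
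\[
d=\dim_\Q\Bigl\{x\in\Q^n:\sum_j x_j\ell_j=0\Bigr\}=n-\dim_\Q\operatorname{span}_\Q(\ell_1,\dots,\ell_n).
\]
This paper gives a much shorter proof of that result, in the following form.

\begin{theoremA}
Suppose that \(\Omega\subset\R\) agrees up to a null set with a finite union of pairwise disjoint bounded intervals whose lengths have \(d\le4\). If \(\Omega\) is spectral, then it tiles \(\R\) by translations, and each of its spectra consists of at most \(d+1\le5\) cosets modulo its least period.
\end{theoremA}

\begin{corollaryB}
Every spectral union of at most five bounded intervals tiles \(\R\) by translations.
\end{corollaryB}

These are Theorem~A and Corollary~B of \cite{bell5}, where the number of cosets is bounded by five in place of \(d+1\).

Here is the plan of the proof. Rescale a spectrum so that its least period is \(1\). Its \(k\) cosets then form a set \(S\) of \(k\) points of the unit circle with no rotational symmetry, and every fiber \(\{m\in\Z:x+m\in\Omega\}\) is a spectrum of \(S\). For \(k\le5\) all spectra of \(S\) have a common tiling complement in \(\Z\), so the task is to bound \(k\). This takes three steps.

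The first step removes the geometry. The orthogonality relations survive when all the endpoints in one residue class modulo \(1\) are moved by the same amount. We move each class to the integers, by an amount read from a shortest path, and all but at most \(d+1\) intervals shrink to nothing. What remains is a spectrum \(A\subset\Z\) of \(S\) with at most \(d+1\) runs of consecutive integers.

The second step shows that five runs allow at most eleven points. The absence of symmetry in \(S\) forces coincidences among the subset sums of the run lengths, and Cramer's rule turns these coincidences into a bound on \(k\).

The third step shows that for \(k\le11\) the set \(A\) has no two consecutive elements. Otherwise \(S\) would be, after a rotation, a vanishing sum of roots of unity. If two points of \(S\) have a ratio of prime order \(p\), then \(p\) divides \(k\), and this forces \(S\) to be a union of regular \(p\)-gons for a single prime \(p\), hence symmetric. So all runs of \(A\) are single points, and \(k\le d+1\).

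Much of the framework comes from earlier work. The fiber description is in \cite{dutkay-jorgensen}. The conservation law, the class graph, the effective levels and the statement about consecutive pairs are Bell's \cite{bell4,bell5}, and the levels rest on Shi's cofactor identity \cite{shi}. The closest precursor of our first step is the specialization lemma of \cite[Section~4]{bell5}, which is interpreted there through potentials on the classes but is applied only to the vector of lengths. Moving the intervals themselves makes unnecessary the merging of rigid pairs and the whole analysis of fully mixing configurations in \cite[Sections~6 and~7]{bell5}. The second step replaces the boundary operator by a \(k\times k\) matrix, and the classification of five lengths by one determinant inequality and a check of two matrices. The third step replaces the table of Poonen and Rubinstein \cite{poonen-rubinstein}, and the examination of its entries for each \(k\), by one argument.

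The proof in \cite{bell5} also quotes the rationality theorem of Fu and Song \cite{fu-song} and the common complement theorem of Dutkay and Haussermann \cite{dutkay-haussermann}. We include short proofs of both, so that the periodicity of spectra is the only result about spectral sets that we take on trust.

The three steps occupy Sections~\ref{sec:fibers}, \ref{sec:levels} and~\ref{sec:consecutive}. Section~\ref{sec:complement} constructs the common complement, and Section~\ref{sec:assembly} deduces Theorem~A and Corollary~B.

\section{Fibers, classes and the collapse to few runs}
\label{sec:fibers}

Write \(e(t)=e^{2\pi it}\). A set \(\Lambda\subset\R\) is a \emph{spectrum} of a bounded set \(\Omega\) of positive measure if the functions \(e(\lambda t)\), \(\lambda\in\Lambda\), form an orthogonal basis of \(L^2(\Omega)\), and \(\Omega\) is \emph{spectral} if it has a spectrum. Null sets are irrelevant, and discarding intervals of length zero does not increase \(d\). So throughout this section
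\[
\Omega=\bigsqcup_{j=1}^n[a_j,b_j),\qquad \ell_j=b_j-a_j>0,
\]
and \(\Lambda\) is a spectrum of \(\Omega\). The intervals may be adjacent, and \(d\) is arbitrary.

\begin{theorem}[\cite{bose-madan}; see also \cite{kolountzakis,ik}]
\label{thm:periodic}
If \(\Lambda\) is a spectrum of a finite union of bounded intervals, then \(\Lambda+\tau=\Lambda\) for some \(\tau>0\).
\end{theorem}

The Fourier transform of \(1_\Omega\) is nonzero near the origin, so \(\Lambda\) is uniformly discrete and has a least positive period. A dilation, which does not change \(d\), makes this period \(1\). Put
\[
\Gamma=\Lambda\cap[0,1),\qquad k=|\Gamma|,\qquad S=\{e(\gamma):\gamma\in\Gamma\}.
\]
Since the period is least, \(S\) is \emph{aperiodic}: no rotation of the circle other than the identity preserves it.

\begin{definition}
\label{def:pair}
Let \(A\subset\Z\), and let \(S\) be a subset of the unit circle, both with \(k\) elements. We call \((A,S)\) a \emph{spectral pair}, and \(A\) a \emph{spectrum} of \(S\), if the matrix \(H=k^{-1/2}(z^a)_{z\in S,\,a\in A}\) is unitary. This is equivalent to either of the conditions
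\begin{align}
\sum_{a\in A}(z/z')^a&=0\qquad(z\ne z'\text{ in }S),\label{eq:rows}\\
\sum_{z\in S}z^{a-a'}&=0\qquad(a\ne a'\text{ in }A),\label{eq:columns}
\end{align}
and is unaffected by rotating \(S\). A \emph{run} of \(A\) is a maximal set of consecutive integers in \(A\).
\end{definition}

\subsection{The fibers and the conservation law}

The next two lemmas are known; see \cite{dutkay-jorgensen} for the first and \cite[Section~2]{bell5} for the second.

\begin{lemma}
\label{lem:fiber}
For every \(x\in[0,1)\) the fiber \(A_x=\{m\in\Z:x+m\in\Omega\}\) is a spectrum of \(S\). Moreover \(|\Omega|=k\).
\end{lemma}

\begin{proof}
For \(\gamma,\gamma'\in\Gamma\), \(z=e(\gamma)\), \(z'=e(\gamma')\) and \(q\in\Z\),
\[
\int_\Omega e\bigl((\gamma-\gamma'+q)t\bigr)\,dt=\int_0^1e(qx)\,e\bigl((\gamma-\gamma')x\bigr)\sum_{m\in A_x}(z/z')^m\,dx .
\]
The left side vanishes unless \(\gamma=\gamma'\) and \(q=0\). By uniqueness of Fourier coefficients, for almost every \(x\) we have \(|A_x|=|\Omega|\), and the vectors \((z^m)_{m\in A_x}\), \(z\in S\), are orthogonal. This holds for every \(x\), because the fiber is constant on some interval \([x,x+\varepsilon)\subset[0,1)\).

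Suppose that \(u\in\C^{A_x}\) is orthogonal to these \(k\) vectors. The function equal to \(u_m\) on \([x+m,x+m+\varepsilon)\) for each \(m\in A_x\), and to zero elsewhere, is then orthogonal to every \(e(\lambda t)\), \(\lambda\in\Lambda\). Hence \(u=0\). So the vectors form an orthogonal basis, and \(|A_x|=k\).
\end{proof}

Let \(u_j\) and \(v_j\) be the fractional parts of \(a_j\) and \(b_j\). The distinct numbers among them are the \emph{classes}.

\begin{lemma}[conservation law]
\label{lem:conservation}
Let \(c\) be a class and let \(\xi=z/z'\) with \(z,z'\in S\), possibly equal. Then
\[
\sum_{j:\,v_j=c}\xi^{\lfloor b_j\rfloor}-\sum_{j:\,u_j=c}\xi^{\lfloor a_j\rfloor}=0 .
\]
\end{lemma}

\begin{proof}
Call the left side \(E_c\), and write \(\xi=e(\theta)\) with \(\theta\in\Gamma-\Gamma\). For every \(q\in\Z\),
\begin{align*}
0=2\pi i(\theta+q)\int_\Omega e\bigl((\theta+q)t\bigr)\,dt
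&=\sum_j\Bigl(e\bigl((\theta+q)b_j\bigr)-e\bigl((\theta+q)a_j\bigr)\Bigr)\\
&=\sum_c e(qc)\,e(\theta c)E_c .
\end{align*}
The sequences \((e(qc))_{q\in\Z}\) are linearly independent, so every \(E_c\) is zero.
\end{proof}

\subsection{The collapse}

The proof below uses the familiar reweighting of a directed graph by shortest-path distances, as in \cite{johnson}.

\begin{proposition}
\label{prop:collapse}
The set \(S\) has a spectrum with at most \(d+1\) runs.
\end{proposition}

\begin{proof}
The \emph{class graph} has the classes as vertices and, for each \(j\), an edge from \(u_j\) to \(v_j\). Give this edge the weight \(w_j=\lfloor b_j\rfloor-\lfloor a_j\rfloor\ge0\). By Lemma~\ref{lem:conservation} with \(\xi=1\), every vertex has equal in-degree and out-degree, so each connected component is strongly connected. Choose a root in each component, and let \(\varphi(c)\) be the least weight of a directed path to \(c\) from the root of its component. Define the integers
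\[
a_j'=\lfloor a_j\rfloor-\varphi(u_j),\qquad b_j'=\lfloor b_j\rfloor-\varphi(v_j).
\]
Then \(b_j'-a_j'=w_j+\varphi(u_j)-\varphi(v_j)\ge0\), with equality when \(j\) is the last edge of a path of least weight.

Let \(s\) be the number of classes that are not roots. Each of them is the head of such a last edge, so at most \(n-s\) of the intervals \([a_j',b_j')\) are nonempty. On the other hand \(\ell_j=w_j+(v_j-c_0)-(u_j-c_0)\), where \(c_0\) is the root of the component of the edge \(j\). So the lengths lie in the rational span of \(1\) and the \(s\) differences between a non-root and its root. Thus \(n-d\le s+1\), and at most \(d+1\) of the new intervals are nonempty.

Let \(A\) be the union of the sets \(\Z\cap[a_j',b_j')\), counted with multiplicity. Each endpoint in the class \(c\) has been moved by \(-c-\varphi(c)\), and the class contains equally many left and right endpoints. The total length is therefore unchanged, and \(|A|=|\Omega|=k\). For \(\xi=z/z'\) with \(z\ne z'\) in \(S\), Lemma~\ref{lem:conservation} gives
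\[
(\xi-1)\sum_{a\in A}\xi^a=\sum_j\bigl(\xi^{b_j'}-\xi^{a_j'}\bigr)=\sum_c\xi^{-\varphi(c)}E_c=0 .
\]
So the \(k\times k\) matrix \((z^a)_{z\in S,\,a\in A}\) has orthogonal rows. It is invertible, hence has no repeated column. Therefore \(A\) is a set, and it is a spectrum of \(S\) with at most \(d+1\) runs.
\end{proof}

\section{Effective levels and five runs}
\label{sec:levels}

This section proves that a spectral pair with \(S\) aperiodic and at most five runs in \(A\) has at most eleven points. For \(x\in\R^m\) and \(T\subset[m]=\{1,\dots,m\}\), put \(x(T)=\sum_{j\in T}x_j\). We write \(1_T\) for the indicator of \(T\), and \(\one\) for an all-ones vector.

\begin{definition}[after \cite{bell5}]
\label{def:effective}
Let \(r=(r_1,\dots,r_m)\) be a vector of positive integers with sum \(k\). For an integer \(0<\alpha<k\), let \(\slice{\alpha}=\{T\subset[m]:r(T)=\alpha\}\). We call \(\alpha\) an \emph{effective level} of \(r\) if \(\one\) is a linear combination of the vectors \(1_T\), \(T\in\slice{\alpha}\).
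\end{definition}

Real and complex coefficients give the same notion, as one sees by taking real parts.

\subsection{The cofactor identity}

The following lemma is the integer form of Bell's verdict rule \cite[Section~3]{bell5}. Its proof is a finite-dimensional version of the cofactor argument in \cite{shi,bell4}.

\begin{lemma}
\label{lem:levels}
Let \((A,S)\) be a spectral pair of size \(k\) with \(S\) aperiodic, and let \(r\) list the lengths of the runs of \(A\). Then \(k\) and the effective levels of \(r\) have greatest common divisor \(1\).
\end{lemma}

\begin{proof}
The unitary matrix \(W=H^*\operatorname{diag}(z)_{z\in S}H\), indexed by \(A\), has the entries \(W_{a,b}=k^{-1}\sum_z z^{b+1-a}\). If \(b,b+1\in A\), then \(W_{b+1,b}=1\), so all other entries in column \(b\) and in row \(b+1\) vanish. Consequently the principal minor \(W[E]\) on a set \(E\subset A\) is zero unless \(E\) is a union of runs. With \(W[\emptyset]=1\), we have
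\[
P(X):=\prod_{z\in S}(1-zX)=\det(I-XW)=\sum_{E\subset A}(-X)^{|E|}\,W[E].
\]

All entries of \(H\) have the same modulus, so for \(|X|<1\) every diagonal entry of \((I-XW)^{-1}\) equals \(k^{-1}\sum_z(1-zX)^{-1}\). By Cramer's rule, the diagonal cofactor \(\sum_{E\not\ni a}(-X)^{|E|}W[E]\) does not depend on \(a\). Subtracting it from \(P\) and comparing coefficients, we find that the function
\[
\sum_{|E|=\alpha}W[E]\,1_E
\]
is constant on \(A\), for each \(\alpha\). The sum of its values is \(\pm\alpha\) times the coefficient of \(X^\alpha\) in \(P\). If \(0<\alpha<k\) and this coefficient is nonzero, the constant is nonzero, and \(\alpha\) is effective.

So if \(g\) divides \(k\) and all effective levels, then \(P\) is a polynomial in \(X^g\), and \(S\) is invariant under multiplication by \(e(1/g)\). Hence \(g=1\).
\end{proof}

\subsection{The bound for five runs}

\begin{lemma}
\label{lem:det}
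Let \(M\) be an invertible \(t\times t\) matrix with entries in \(\{0,1\}\). For \(t=1,2,3,4,5\), the integer \(|\one^{\mathsf T}\adj(M)\one|\) is at most \(1,2,3,6,11\) respectively.
\end{lemma}

\begin{proof}
The case \(t=1\) is trivial. For \(t\ge2\), take an orthogonal matrix \(Q\) with first column \(\one/\sqrt t\), and let \(M_0\) be \(Q^{\mathsf T}MQ\) without its first row and column. Since \(\adj(Q^{\mathsf T}MQ)=Q^{\mathsf T}\adj(M)Q\), we have \(\one^{\mathsf T}\adj(M)\one=t\det M_0\).

A row of \(M\) with \(s\) ones projects onto \(\one^\perp\) with squared length \(s(t-s)/t\le\lfloor t^2/4\rfloor/t\). So the squares of the entries of \(M_0\) sum to at most \(\lfloor t^2/4\rfloor\). Hadamard's inequality and the inequality of the means give
\[
t\,|\det M_0|\le t\Bigl(\frac{\lfloor t^2/4\rfloor}{t-1}\Bigr)^{(t-1)/2}.
\]
For \(t=2,3,4,5\) the right side is \(2\), \(3\), \(32/\sqrt{27}<7\) and \(45/4<12\).
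\end{proof}

\begin{proposition}
\label{prop:five}
Let \(r\) be a vector of \(m\le5\) positive integers with sum \(k\). If \(k\) and the effective levels of \(r\) have greatest common divisor \(1\), then \(k\le11\).
\end{proposition}

\begin{proof}
By hypothesis \(1\) is an integer combination of \(k\) and the effective levels. Hence, for a positive integer \(N\),
\begin{equation}
\label{eq:gcd}
\text{if every effective level lies in }(k/N)\Z,\text{ then }k\mid N.
\end{equation}
Let \(\alpha\) be effective, with \(\one=\sum_{T\in\slice{\alpha}}\gamma_T1_T\). Pairing with \(r\) gives \(\sum\gamma_T=k/\alpha\). It follows that \(\sum\gamma_T(\one-1_T)=(k/\alpha-1)\one\ne0\), so \(k-\alpha\) is effective too. It also follows that, for \(x\in\R^m\),
\begin{equation}
\label{eq:mass}
\text{if }x(T)=\beta\text{ for all }T\in\slice{\alpha},\text{ then }x([m])=\beta k/\alpha.
\end{equation}

Among the vectors \(v\ge0\) with \(v(T)=\alpha\) for all \(T\in\slice{\alpha}\), of which \(r\) is one, choose one whose support \(J\) is minimal, and put \(t=|J|\). No nonzero \(y\) supported in \(J\) has \(y(T)=0\) for all \(T\in\slice{\alpha}\), since moving \(v\) along \(y\) or \(-y\) would shrink the support. So there are \(T_1,\dots,T_t\in\slice{\alpha}\) whose indicators, restricted to \(J\), are the rows of an invertible matrix \(M\). Put \(\nu=|\det M|\). The vector \(u=\nu M^{-1}\one=(\nu/\alpha)v|_J\) has positive integer entries, with sum \(D=|\one^{\mathsf T}\adj(M)\one|\). Since \(v([m])=k\) by \eqref{eq:mass},
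\[
v|_J=(k/D)\,u,\qquad \alpha/k=\nu/D .
\]

If \(t=m\), then \(Mr=\alpha\one\) gives \(r=v\). All subset sums of \(r\) then lie in \((k/D)\Z\), so \(k\le D\le11\) by \eqref{eq:gcd} and Lemma~\ref{lem:det}. We may therefore assume that \(t<m\), and hence \(D\le6\), at every effective level. If all the fractions \(\alpha/k\) have denominator at most \(3\) in lowest terms, then \(k\mid6\) by \eqref{eq:gcd}.

It remains to treat an effective level \(\alpha\) for which this denominator is at least \(4\). Replacing \(\alpha\) by \(k-\alpha\) if necessary, assume \(\alpha<k/2\). Then \(D\ge4\), so \(t=4\) and \(m=5\). Since \(D\le6\), either \(\nu=1\) or \((\nu,D)=(2,5)\). The equation \(Mu=\nu\one\) shows that each of the four entries of \(u\) is at most \(\nu\), and that the rows of \(M\) are four distinct subsets of \(u\)-sum \(\nu\). After renumbering, \(J=\{1,2,3,4\}\) and we are in one of two cases:
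\[
\begin{array}{llll}
D=4, & u=(1,1,1,1), & \text{rows }\{1\},\{2\},\{3\},\{4\}, & \gamma=(1,1,1,1);\\[3pt]
D=5, & u=(2,1,1,1), & \text{rows }\{1\},\{2,3\},\{2,4\},\{3,4\}, & \gamma=(1,\tfrac12,\tfrac12,\tfrac12).
\end{array}
\]
Here \(\gamma\) is the unique solution of \(M^{\mathsf T}\gamma=\one\).

The indicators of the members of \(\slice{\alpha}\) are orthogonal to \(r-v\ne0\), so their span has the basis \(1_{T_1},\dots,1_{T_4}\). Thus \(\one=\sum_i\gamma_i1_{T_i}\), and the fifth coordinate reads \(\sum_{i:\,5\in T_i}\gamma_i=1\). In the first case, \(5\) lies in exactly one \(T_i\). In the second, it lies in \(T_1\) alone, or in exactly two of \(T_2,T_3,T_4\) and not in \(T_1\). In all cases some \(j\le4\) lies in precisely the same sets \(T_i\) as \(5\). Adding \(r_5\) to the \(j\)th entry of \(r|_J\) therefore gives a solution of \(Mx=\alpha\one\), which must be \((k/D)u\). So \(r(T)\in(k/D)\Z\) whenever \(T\) contains both or neither of \(j\) and \(5\).

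If an effective level \(\alpha'\) lies outside \((k/D)\Z\), then each member of \(\slice{\alpha'}\) contains exactly one of \(j\) and \(5\), and \eqref{eq:mass} with \(x=1_{\{j,5\}}\) gives \(\alpha'=k/2\). Thus all effective levels lie in \((k/(2D))\Z\), and \(k\le2D\le10\) by \eqref{eq:gcd}.
\end{proof}

\section{Consecutive pairs up to eleven points}
\label{sec:consecutive}

Let \(\zeta_N=e(1/N)\), let \(\mu_N\) be the group of \(N\)th roots of unity, and let \(\Phi_N\) be the \(N\)th cyclotomic polynomial. For a prime \(p\), a \emph{\(p\)-gon} is a rotation of \(\mu_p\), and a \emph{polygon} is a \(p\)-gon for some prime \(p\).

\subsection{Rationality}

The next theorem, and its proof by Galois conjugation and Kronecker's theorem, are due to Fu and Song \cite[Theorem~1.2]{fu-song}. To compare the moduli of the conjugates we use the minimum principle in the disc in place of their hyperbolic kernels. Li and Shi \cite{li-shi} use the minimum principle on a strip for a similar purpose, and \cite{bell4} contains an extension of the modulus step.

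\begin{theorem}
\label{thm:rational}
If \((A,S)\) is a spectral pair and \(1\in S\), then \(S\) consists of roots of unity.
\end{theorem}

\begin{proof}
By \eqref{eq:rows}, each \(z\ne1\) in \(S\) is a root of \(\sum_{a\in A}X^{a-\min A}\), so the elements of \(S\) are algebraic integers. Let \(S'\) be the image of \(S\) under an automorphism of \(\overline\Q\), and let \(z_0\in S'\) have the largest modulus. Consider the polynomial
\[
G(X)=k+2\sum_{a,a'\in A,\ a>a'}X^{a-a'},\qquad k=|A|.
\]
On the unit circle \(\operatorname{Re}G=|\sum_aX^a|^2\ge0\), and \(G(0)=k\), so \(\operatorname{Re}G>0\) in the open unit disc. The relations \eqref{eq:columns} hold for \(S'\) as well, and give
\[
\sum_{z\in S'}G(z/z_0)=k^2=G(1).
\]
The terms with \(z\ne z_0\) thus sum to zero and have nonnegative real parts, so no \(z/z_0\) lies in the open disc. As \(1\in S'\), all elements of \(S'\) have modulus one. An algebraic integer whose conjugates all have modulus one is a root of unity, by Kronecker's theorem.
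\end{proof}

\subsection{Vanishing sums}

A nonempty finite multiset of roots of unity with sum zero is \emph{minimal} if no nonempty proper part of it has sum zero. Every multiset of roots of unity with sum zero splits into minimal ones. The following lemma is essentially Mann's \cite{mann}; see also \cite{poonen-rubinstein}.

\begin{lemma}
\label{lem:mann}
Let \(Z\) be minimal. There are a prime \(p\) and a product \(N'\) of distinct primes less than \(p\), possibly \(N'=1\), such that after a rotation
\[
Z=\bigsqcup_{i=0}^{p-1}\zeta_p^{\,i}Z_i,
\]
where the \(Z_i\) are multisets in \(\mu_{N'}\) with one and the same nonzero sum. If the \(Z_i\) have a common element, then \(Z\) is a \(p\)-gon. This happens when \(p\le3\) and when \(|Z|\le p\). In particular, \(Z\) is a polygon if \(|Z|\le5\).
\end{lemma}

\begin{proof}
Rotate so that \(1\in Z\), and let \(\mu_N\) be the group generated by \(Z\); then \(N>1\). If \(q^2\mid N\) for a prime \(q\), then \(1,\zeta_N,\dots,\zeta_N^{q-1}\) is a basis of \(\Q(\zeta_N)\) over \(\Q(\zeta_{N/q})\). So the terms of \(Z\) in \(\mu_{N/q}\) sum to zero, against minimality. Hence \(N\) is squarefree.

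Let \(p\) be its largest prime factor, put \(N'=N/p\), and split \(Z\) along the cosets of \(\mu_{N'}\). Since \(\Phi_p\) is irreducible over \(\Q(\zeta_{N'})\), the \(Z_i\) have equal sums. The common sum is nonzero because \(Z_0\) is a nonempty proper part of \(Z\). A common element of the \(Z_i\) gives a \(p\)-gon inside \(Z\), which is all of \(Z\) by minimality. If \(p\le3\), then every \(Z_i\) consists of numbers \(\pm1\) and contains the sign of the common sum. If \(|Z|\le p\), the \(Z_i\) are equal singletons.
\end{proof}

\subsection{The consecutive-pair theorem}

The next statement is contained in \cite[Theorem~D(i)]{bell5}, whose proof examines the possible vanishing sums for each \(k\) in turn.

\begin{theorem}
\label{thm:cp}
Let \((A,S)\) be a spectral pair of size \(k\le11\) in which \(A\) contains two consecutive integers. Then \(\zeta_pS=S\) for some prime \(p\).
\end{theorem}

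\begin{proof}
By Theorem~\ref{thm:rational} we may rotate \(S\) to a set of roots of unity. Their sum is zero by \eqref{eq:columns}. The key observation is that
\begin{equation}
\label{eq:prime}
\text{if two points of }S\text{ have a ratio of prime order }q,\text{ then }q\mid k.
\end{equation}
Indeed, \(\Phi_q\) then divides \(\sum_{a\in A}X^{a-\min A}\) in \(\Z[X]\) by \eqref{eq:rows}, and we evaluate at \(X=1\).

We claim that each minimal \(Z\subset S\) is a polygon. With the notation of Lemma~\ref{lem:mann}, we may assume \(5\le p<|Z|\le k\). The \(Z_i\) are now sets. A set of one or two points of the circle with nonzero sum is determined by its size and its sum, since a chord that is not a diameter is determined by its midpoint.

If \(p\nmid k\), then the \(Z_i\) are pairwise disjoint by \eqref{eq:prime}. So at most one of them has size one and at most one has size two, whence \(|Z|\ge1+2+3(p-2)\ge12\). This is impossible. Hence \(p\mid k\), which leaves only \(p=5\), \(k=10\) and \(Z_i\subset\mu_6\). No two points of \(Z_i\) are antipodal, by minimality, and no two have a ratio of order three, by \eqref{eq:prime}. So \(Z_i\) is a single point or a pair of adjacent points of \(\mu_6\), and its sum has modulus \(1\) or \(\sqrt3\) accordingly. The \(Z_i\) thus have the same size and the same sum, so they coincide. This proves the claim.

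Hence \(S\) is a disjoint union of polygons, whose sizes divide \(k\) by \eqref{eq:prime}. If two sizes occurred, they would be \(2\) and \(p\), with \(k=2p\in\{6,10\}\). But the \(p\)-gons would then cover an even number of points, hence all \(2p\) of them. So all the polygons have one size \(p\), and \(\zeta_pS=S\).
\end{proof}

\section{A common complement up to five points}
\label{sec:complement}

The result of this section is due to Dutkay and Haussermann \cite{dutkay-haussermann}; see also \cite[Theorem~5.8]{bell4}. Those proofs use the classification of complex Hadamard matrices of order at most five. Ours uses Section~\ref{sec:consecutive} instead, followed by the standard digit construction for sets of prime power size \cite{newman,coven-meyerowitz,laba2002}. We write \(v_p\) for the \(p\)-adic valuation.

\begin{theorem}
\label{thm:complement}
Let \(S\) be a set of \(k\le5\) points of the circle that has a spectrum. There is a set \(B\subset\Z\) such that \(A\oplus B=\Z\) for every spectrum \(A\) of \(S\).
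\end{theorem}

\begin{proof}
For \(k=1\) take \(B=\Z\). Otherwise \(k\) is a power of a prime \(p\), and by Theorem~\ref{thm:rational} we may assume that \(S\) consists of roots of unity. For a prime \(q\), let \(\pi_q\) be the projection of the group of all roots of unity onto its \(q\)-primary part. This homomorphism maps \(q\)-gons to \(q\)-gons and is constant on every other polygon.

Let \(A\) be a spectrum of \(S\), and let \(t\) be a nonzero difference of \(A\). We first show that the multiset \(S^t=\{z^t:z\in S\}\) is a union of \(p\)-gons. By \eqref{eq:columns} and Lemma~\ref{lem:mann} it is a union of polygons. This settles \(k\le4\). For \(k=5\), the multiset is either a \(5\)-gon or the union of a \(3\)-gon and a \(2\)-gon, and we call \(t\) \emph{regular} or \emph{mixed} accordingly.

If \(t\) is mixed, then \(\pi_2(S^t)\) has the form \(\{y,y,y,y',-y'\}\), in which some value occurs exactly once. If \(v_2(t')>v_2(t)\), then \(\pi_2(S^{t'})\) is obtained by raising these five numbers to a common even power, and no value occurs exactly once. So all mixed differences have the same \(2\)-adic valuation.

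Suppose that \(t\) is mixed, and use a third element of \(A\) to write \(t=t_1+t_2\) with nonzero differences \(t_1,t_2\). These are not both mixed, because \(t_1\), \(t_2\) and \(t_1+t_2\) cannot have the same \(2\)-adic valuation. They are not both regular, because \(\pi_2(z^t)=\pi_2(z^{t_1})\pi_2(z^{t_2})\) would then be constant on \(S\). So we may assume that \(t_1\) is regular and \(t_2\) is mixed. Then \(\pi_5(z^{t_1})=\pi_5(z^t)/\pi_5(z^{t_2})\) takes five values on \(S\), whereas the numerator and the denominator take at most two values each. This contradiction shows that no difference is mixed.

Now write \(\pi_p(z)=\zeta^{n_z}\) for \(z\in S\), with \(\zeta=\zeta_{p^c}\) for a suitable \(c\) and with integers \(n_z\ge0\). Put
\[
F(X)=\sum_{z\in S}X^{n_z},\qquad V=\{v:0\le v<c,\ \Phi_{p^{c-v}}\text{ divides }F\}.
\]
These depend only on \(S\). Each of the cyclotomic factors has the value \(p\) at \(1\), so \(p^{|V|}\le F(1)=k\). For every nonzero difference \(t\) of a spectrum \(A\), the multiset \(\pi_p(S^t)\) is a union of \(p\)-gons. Thus \(F(\zeta^t)=0\), and \(v_p(t)\in V\).

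Let \(B\) be the set of integers whose least nonnegative residue modulo \(p^c\) has the digit \(0\) at \(p^v\), in base \(p\), for every \(v\in V\). No nonzero difference of \(B\) has its valuation in \(V\). Hence the \(k\) translates \(a+B\), \(a\in A\), are disjoint. Each has period \(p^c\) and density \(p^{-|V|}\ge1/k\), so together they cover \(\Z\).
\end{proof}

\section{Proof of Theorem A and Corollary B}
\label{sec:assembly}

\begin{proof}[Proof of Theorem A]
Let \(\Lambda\) be any spectrum of \(\Omega\), and normalize as in Section~\ref{sec:fibers}, so that \(\Lambda\) consists of \(k\) cosets of \(\Z\) and \(S\) is aperiodic. Proposition~\ref{prop:collapse} provides a spectrum \(A\) of \(S\) with \(m\le d+1\le5\) runs. Lemma~\ref{lem:levels} and Proposition~\ref{prop:five} give \(k\le11\). By Theorem~\ref{thm:cp}, \(A\) contains no two consecutive integers. Each run is therefore a single point, and \(k=m\le d+1\).

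Since \(k\le5\), Theorem~\ref{thm:complement} and Lemma~\ref{lem:fiber} give a set \(B\subset\Z\) with \(A_x\oplus B=\Z\) for all \(x\in[0,1)\). For such \(x\) and for \(q\in\Z\),
\[
\sum_{b\in B}1_\Omega(x+q-b)=\#\{b\in B:q-b\in A_x\}=1 .
\]
So the translates \(\Omega+b\), \(b\in B\), tile \(\R\).
\end{proof}

\begin{proof}[Proof of Corollary B]
After overlapping intervals are merged, the set is a disjoint union of \(n\le5\) intervals. Their lengths span a nonzero rational vector space, so \(d\le n-1\le4\), and Theorem~A applies.
\end{proof}

\begin{remark}
The bound \(d+1\) is attained. The set \(\{0,2,\dots,2d\}+[0,1)\) consists of \(d+1\) equal intervals, and it has the spectrum \(\frac1{2d+2}\{0,1,\dots,d\}+\Z\), whose least period is \(1\).
\end{remark}

\begin{remark}
Proposition~\ref{prop:collapse} and Theorem~\ref{thm:cp} do not involve the hypothesis \(d\le4\). They show that, for every spectral finite union of intervals, either \(k\le d+1\) or \(k\ge12\). The second alternative does occur with \(k>d+1\): the eight-interval example of \cite[Theorem~D(iv)]{bell5} has \(d=7\) and \(k=12\).
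\end{remark}

\end{document}
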